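\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\newcommand{\p}[1]{\medskip\noindent{\em #1.}}

\title[Sparse geodesics and a short list of first steps]{Sparse geodesics and a short list of first steps in the complex of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman, Margalit, and Menasco proved that two vertices at distance $n$ in the complex of curves of a closed surface of genus $g$ are joined by an efficient geodesic, whose first vertex lies in an explicit list of size $n^{6g-6}$. We replace $n$ by $5$ in every genus, and by $3$ in large genus. We also arrange that the first vertex crosses each reference arc at most $\min\{n-1,2g-1\}$ times, and we give examples where $\min\{n-1,\lfloor g/2\rfloor\}$ crossings cannot be avoided.
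\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_g$ be a closed orientable surface of genus $g\geq2$. The complex of curves $\C(S)$ has one vertex for each isotopy class of essential simple closed curves, and two vertices span an edge when they can be realized disjointly. We write $d$ for the edge-path distance and $i$ for geometric intersection number, and we apply both to curves as well as to vertices.

Each vertex has infinitely many neighbors. To compute $d(v,w)$ one therefore wants a finite list of neighbors of $v$ that is sure to contain a vertex closer to $w$. Such lists were found by Leasure \cite{L}, Shackleton \cite{S}, Webb \cite{Webb}, Watanabe \cite{Wa}, and Birman, Margalit, and Menasco \cite{BMM}. The last of these has size $d(v,w)^{6g-6}$, and Jin and Menasco \cite{JM} showed that the base can be capped at about $90g$. Our purpose is to make the base a small absolute constant.

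\p{Efficient geodesics} Suppose that $d(v,w)=n\geq3$. A \emph{first step} from $v$ to $w$ is a vertex that occurs as $v_1$ in a geodesic $v=v_0,\dots,v_n=w$. Choose representatives $\alpha_0,\alpha_1,\alpha_n$ of $v_0,v_1,v_n$, pairwise in minimal position. The components of $S\setminus(\alpha_0\cup\alpha_n)$ are disks, which we call \emph{polygons}. The arcs in which a curve meets a polygon are its \emph{strands}. A \emph{reference arc} is an arc in minimal position with $\alpha_1$ whose interior lies in a polygon. It crosses each strand of $\alpha_1$ at most once.

Following \cite{BMM}, the geodesic is \emph{initially efficient} if no reference arc meets $\alpha_1$ more than $n-1$ times. It is \emph{efficient} if all of its terminal segments of length at least three are initially efficient, and so is $v_n,v_{n-1},v_{n-2},v_{n-3}$. Theorem 1.1 of \cite{BMM} says that efficient geodesics exist and that their first steps lie in an explicit list of at most $n^{6g-6}$ vertices.

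\p{Sparse geodesics} Let $F$ be the result of cutting $S$ along $\alpha_0$, and let $A$ be the set of isotopy classes of the arcs of $\alpha_n$ in $F$. Call a polygon \emph{major} if it is not a rectangle. The dual graph $G$ of $A$ has a vertex for each major polygon and an edge for each element of $A$. It is a spine of $F$, its vertices have degree at least three, and
\begin{equation}\label{E:euler}
\sum_{P\ \mathrm{major}}(\deg P-2)=-2\chi(F)=4g-4.
\end{equation}
The \emph{weight} of an arc in $A$, or of its dual edge, is its intersection number with $\alpha_1$. A \emph{cycle} in a graph will always be an embedded circle. We say that the first step $v_1$ is \emph{sparse} if
\begin{enumerate}
\item[(S1)] each polygon contains at most $2g-1$ strands of $\alpha_1$,
\item[(S2)] the edges of weight at least three form a forest, and
\item[(S3)] each cycle of edges of weight at least two has length at least $g/2$.
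\end{enumerate}
A geodesic $v_0,\dots,v_n$ is \emph{sparse} if $v_{k+1}$ is a sparse first step from $v_k$ to $v_n$ for $0\leq k\leq n-3$.

\p{Existence of sparse geodesics} None of the three conditions mentions $n$, and the second does not mention $g$. Our main theorem says that they can be imposed on top of efficiency.

\begin{theorem}\label{T:main}
Let $g\geq2$, and let $v$ and $w$ be vertices of $\C(S_g)$ with $d(v,w)=n\geq3$. Some geodesic from $v$ to $w$ is both efficient and sparse. In particular, its first step meets each reference arc at most
\[ \min\{n-1,\,2g-1\} \]
times. All sparse first steps from $v$ to $w$ lie in an explicit list, computed from $A$ alone, of fewer than
\[ 5^{6g-6} \]
vertices. For all sufficiently large $g$ there is such a list with fewer than $3^{6g-6}$ vertices.
\end{theorem}

\p{Counting the candidates} The bound $5^{6g-6}$ follows quickly from (S2), so we prove it now. Consider the component of $F$ that contains $\alpha_1$. Its spine has some rank $r\geq2$ and at most $3r-3$ edges. By (S2) the spine has a spanning tree that contains all edges of weight at least three. Cut along the $r$ arcs dual to the remaining edges. We get a disk with $2r$ distinguished sides, in which $\alpha_1$ is a family of disjoint chords. By minimal position, no chord has both ends on one side.

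Read around the boundary of the disk, starting between two sides, and record whether each endpoint opens or closes a chord. This word determines $\alpha_1$. On each side the closing endpoints precede the opening ones. Thus a side of weight $x$ allows at most $x+1$ patterns, while the first and last sides allow only one. Summing over the weights in $\{0,1,2\}^r$ gives at most $3\cdot14^{r-1}$ words if the first and last sides come from the same arc, and at most $36\cdot14^{r-2}$ otherwise. The number of candidates in this component is therefore at most
\[ f(r)=3\binom{3r-3}{r}14^{r-1}. \]
We have $f(3)=11760<5^6$, and $14\leq f(r+1)/f(r)\leq14\cdot\frac{27}{4}<5^3$ for $r\geq2$. If $F$ is connected, the list has at most $f(2g-1)<5^{6g-6}$ entries. Otherwise it has at most $2f(2g-2)\leq f(2g-1)$ entries. The list built from $A$ also serves for any $w$ at distance at least three from $v$ whose arcs form a subset of $A$.

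\p{Discussion of the proof} The surgeries of \cite{BMM} turn a path into another path, one vertex for one vertex. We allow surgeries that break the path, and we measure the damage. Take an arc of a curve $\alpha_j$ in the geodesic that runs from a polygon to its next visit to that polygon, and close it up there. The resulting curve may cross $\alpha_{j+1}$ many times. Even so, a count of homology classes shows that its distance to $w$ is at most $d(\alpha_j,w)+1$ (Proposition~\ref{P:loops}).

A loss of one is exactly what we can afford. If we find such a curve for $j=2$ that misses $\alpha_0$, then it is a new first step. When $\alpha_1$ has $2g$ strands in one polygon, an Euler characteristic count produces one, and it meets $w$ less often than $\alpha_1$ does. Conditions (S2) and (S3) come from variants that use several polygons at once.

The curves just described are essentially the bicorns of Przytycki and Sisto \cite{PS}. Bicorns are known to lie within distance $14$ of a geodesic \cite{CJM,Jin}, which would give a loss of $14$. The idea that parallel arcs of $\alpha_1$ trap arcs of later curves is taken from Jin and Menasco \cite{JM}, and Chang \cite{Chang} introduced reference trees in order to treat all strands in a polygon together. The surgeries in Lemmas~\ref{L:two} and~\ref{L:three} are the two simplest ones of \cite{BMM}.

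\p{Lower bounds} It is natural to hope that $2g-1$ could also be replaced by a constant, or that the list could have polynomial size. The next proposition, proved in Section~\ref{S:examples}, rules out the first hope, and rules out the second for lists that serve all $w$ with arcs in a given system.

\begin{proposition}\label{P:examples}
Let $g\geq2$.
\begin{enumerate}
\item If $2\leq K\leq\min\{n-1,g/2\}$, then there are vertices at distance $n$ in $\C(S_g)$ with a unique first step, and this step meets some reference arc $K$ times.
\item There are a vertex $v$ and a system $A$ of disjoint arcs in its complement for which $4^{g-1}$ different vertices occur as the unique first step from $v$ to some $w$ with $d(v,w)=3$ and with all of its arcs in $A$.
\end{enumerate}
\end{proposition}

So the bound $n-1$ of \cite{BMM} is optimal when $g\geq2n-2$, and the bound $2g-1$ is asymptotically within a factor of four of the truth. We do not know the exact constant, nor the best base for the list.

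\p{The algorithm} One can check directly whether $d(v,w)\leq2$. If this fails, then $d(v,w)\leq m$ exactly when $d(u,w)\leq m-1$ for some $u$ in the list of Theorem~\ref{T:main}. Recursion gives the following.

\begin{corollary}
For $m\geq3$, the inequality $d(v,w)\leq m$ in $\C(S_g)$ can be decided by a search tree with at most $5^{(6g-6)(m-2)}$ leaves.
\end{corollary}

\p{Comparison with earlier bounds} The best previous bound we know for crossings with a reference arc is that of Jin and Menasco \cite{JM}. It is $\min\{n-1,15(6g-8)\}$ for $g\geq3$ and $\min\{n-1,44\}$ for $g=2$. Theorem~\ref{T:main} lowers $15(6g-8)$ to $2g-1$, and $44$ to $3$. Their lists have sizes $(90g-119)^{6g-6}$ and $45^6$.

Webb's method \cite{Webb}, as quantified in the appendix of \cite{BMM}, gives at most
\[ 2^{(72g+12)\min\{n-2,21\}}(2^{6g-6}-1) \]
candidates. For $n\geq23$ this exceeds $2^{1518g}$, whereas $5^{6g-6}<2^{14g}$.

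Since our geodesics are efficient, the list of \cite{BMM} remains available for them. Our bound is the smaller one for $n\geq5$ in every genus, and for every $n\geq3$ in large genus. Finally, Bell and Webb \cite{BW} compute distance in polynomial time on a fixed surface. Our results concern the amount of branching at each step, and we claim no improvement in their running time as a function of the input curves.

\section{Examples}\label{S:examples}

This section proves Proposition~\ref{P:examples} and is independent of Section~\ref{S:existence}. As in \cite{S,AT}, we control geodesics by making subsurface projections large.

\p{Projections and twists} Let $Y\subset S$ be a connected, proper, essential subsurface of positive genus. A curve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. For two such curves, $d_Y$ is the diameter of the union of their projections to $\C(Y)$. We use three results of Masur and Minsky \cite{MM1,MM2}. First, $d_Y$ is uniformly bounded on pairs of disjoint curves. Second, a pseudo-Anosov map of $Y$ has unbounded orbits in $\C(Y)$. The third is the bounded geodesic image theorem: if $d_Y(x,x')$ exceeds a constant depending only on $S$, then each geodesic from $x$ to $x'$ has a vertex that does not cut $Y$.

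We also use Penner's construction \cite{Penner}. If $x$ and $x'$ are multicurves in minimal position, then smoothing all crossings with the appropriate handedness gives a track, possibly with bigons, that carries both. The set of carried curves is preserved by positive Dehn twists about components of $x$ and by negative twists about components of $x'$. If $x\cup x'$ fills $Y$, then $T_xT_{x'}^{-1}$ is pseudo-Anosov on $Y$. When the curves can be oriented so that all crossings have the same sign, the track is orientable.

\begin{lemma}\label{L:coherent}
Let $Y$ have genus $h\geq2$ and let $\epsilon$ be a nonseparating proper arc in $Y$. The nonseparating curves that cross $\epsilon$ always in the same direction form an unbounded subset of $\C(Y)$.
\end{lemma}

\begin{proof}
Suppose that $Y$ has $s$ boundary components. Then $Y$ is a regular neighborhood of a chain of $2h$ curves in which the first curve is replaced by $s$ disjoint curves, each crossing the second once. A short arc across the last curve has both ends on one boundary component. If $s\geq2$, a short arc across one of the $s$ curves joins two boundary components. After a homeomorphism of $Y$ we may assume that $\epsilon$ is one of these arcs.

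The intersection graph of the curves is a tree. So they split into two multicurves $x,x'$ that can be oriented with all crossings of the same sign. Penner's track is then orientable and meets $\epsilon$ once. The forward orbit of any curve of the chain under $T_xT_{x'}^{-1}$ is the required set.
\end{proof}

\subsection{Many crossings with a reference arc}

Fix a one-holed torus in $S$, a nonseparating curve $\mu$ inside it, and an essential curve $\beta$ outside it. Let $w$ be the class of $\beta$. We build a geodesic backward from $w$, and the reference arc will be part of $\mu$.

Let $b$ be an essential curve in minimal position with $\beta\cup\mu$. Let $\gamma$ be a subarc of $\mu$ that has its endpoints on $b$ and contains exactly $k$ points of $b$; for $k=1$ it is a point. Let $N$ be a regular neighborhood of $b\cup\gamma$ and let $Y$ be the complementary subsurface. We call $(b,\gamma)$ a \emph{$k$-configuration} if
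\begin{enumerate}
\item[(i)] $Y$ is connected,
\item[(ii)] $d(b,w)\geq1$, and $d(x,w)>d(b,w)$ for each essential curve $x\subset N$ not isotopic to $b$, and
\item[(iii)] the two arcs $\epsilon^+,\epsilon^-$ of $\mu\cap Y$ that continue $\gamma$ are distinct, parallel, and nonseparating in $Y$, and they point in opposite directions when oriented away from $\gamma$.
\end{enumerate}
A curve in the one-holed torus with $i(b,\mu)=3$, together with one of its crossings, is a $1$-configuration with $d(b,w)=1$. Condition (ii) always implies that $w$ cuts $Y$.

\begin{lemma}\label{L:step}
Suppose that $(b,\gamma)$ is a $k$-configuration and $g\geq2k+2$. There is a curve $a$ with $d(a,w)=d(b,w)+1$ that belongs both to a $(k+1)$-configuration and to a $1$-configuration.
\end{lemma}

\begin{proof}
If a connected graph of rank $\rho$ in $S$ has connected complement, then the complement has genus at least $g-\rho$. So Lemma~\ref{L:coherent} gives a nonseparating curve $c\subset Y$ that crosses $\epsilon^+$ and $\epsilon^-$, each always in the same direction, and that has $d_Y(c,w)$ as large as we wish. Continue $\gamma$ along $\epsilon^\pm$ until it first reaches $c$. By (iii) the two ends arrive on opposite sides of $c$. Hence the union of $b$, $c$, and the continued arc is a graph of rank $k+2$ with connected complement.

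Draw one short segment across $c$ and one across each of the $k-1$ components of $\gamma\setminus b$. Join these segments cyclically, by $k$ arcs in the complement of the graph, to form a simple closed curve $a_0$. Before each arc is added the rank is at most $2k+1\leq g-1$. The complement then has positive genus, so we can choose the arc to keep it connected. The final graph $U$ has rank $2k+2$, and its complement is connected with Euler characteristic at most $-3$.

Let $C$ be a thin annulus around $c$, and let $a=T_c^M(a_0)$ for large $M$, drawn as a spiral in $C$. Extend $\gamma$ along $\mu$ to the first point of $a$ at each end. This gives an arc $\gamma'$ with $k+1$ points of $a$. The two arcs of $\mu\setminus a$ that continue $\gamma'$ cross the long rectangle $C\setminus a$ in opposite directions, and the part of the rectangle between them misses $\gamma'$. Moreover $U\cup C$ deformation retracts onto the union of $Q=a\cup b\cup\gamma'$ with either one of these arcs. So every subgraph of that union has connected complement. This gives (i) and (iii) for $(a,\gamma')$.

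To prove (ii), let $x$ be an essential curve in a regular neighborhood $N'$ of $a\cup\gamma'$. The complement of $Q$ is connected and is neither a disk nor an annulus. Hence loops in $Q$ that are freely homotopic in $S$ are freely homotopic in $Q$. Since
\[ \pi_1(Q)=\pi_1(a\cup\gamma')*\pi_1(b\cup\gamma'), \]
the curve $x$ is not homotopic into $N$, and so it cuts $Y$. Some nonperipheral essential curve of $Y$ misses $U\cup C$, so $d_Y(x,c)$ is uniformly bounded. By the choice of $c$, every geodesic from $x$ to $w$ passes through a curve $x'\subset N$, and $x'\neq x$. Therefore
\[ d(x,w)\geq1+d(x',w)\geq1+d(b,w), \]
and equality throughout forces $x'=b$ and $i(x,b)=0$. The arcs of $b$ are nonseparating both in $N'$ and in its complement, so $b$ is in minimal position with $\partial N'$. These arcs cut $N'$ into an annulus around $a$. Thus $i(x,b)=0$ only when $x$ is isotopic to $a$. This proves (ii), and also that $d(a,w)=d(b,w)+1$.

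It remains to put $a$ in minimal position with $\beta\cup\mu$. Let $\gamma''\supset\gamma'$ be the arc of $\mu$ that ends at the third point of $a$ on each of $\epsilon^\pm$. We claim that at each point of $a\cap\gamma''$, the corresponding lifts $\tilde a$ and $\tilde\mu$ to the universal cover meet only once. The lifts of $b$ miss $\tilde a$ and cross $\tilde\mu$ at most once each. So $\tilde a$ meets only one of the segments into which they cut $\tilde\mu$. This settles the points of $a\cap\gamma$.

For one of the three points on $\epsilon^\pm$, let $\tilde\epsilon$ and $\tilde C$ be the lifts of $\epsilon^\pm$ and $C$ through it. Both $\tilde a$ and $\tilde\epsilon$ cross each lift of $C$ at most once, because their projections always cross $C$ in the same direction. They do not meet on the initial side of $\tilde C$, and they meet once inside it. On the far side, $\tilde a$ leaves $\tilde C$ about $M$ periods away from $\tilde\epsilon$. It follows a lift of $a_0\setminus C$ to another lift of $C$, crosses it, and never returns. For large $M$ this arc and this lift of $C$ miss the compact arc $\tilde\epsilon$. The claim follows.

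Now remove innermost bigons between $a$ and $\beta\cup\mu$. By the claim, this isotopy is supported away from $\gamma''$, and so $(a,\gamma')$ becomes a $(k+1)$-configuration. The curve $a$ together with its second point on $\epsilon^+$ is a $1$-configuration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:examples}(1)]
Applying Lemma~\ref{L:step} a total of $n-K-1$ times gives a $1$-configuration at distance $n-K$ from $w$. Another $K-1$ applications give a $K$-configuration $(b,\gamma)$ with $d(b,w)=n-1$. Choose a curve $\alpha_0\subset Y$ with $d_Y(\alpha_0,w)$ large. Every geodesic from $\alpha_0$ to $w$ passes through a curve in $N$. By (ii) the distance is $n$ and the only first step is $b$.

An innermost bigon between $\alpha_0$ and $\beta\cup\mu$ misses $b$, and hence misses $\gamma$. So we can put $\alpha_0$ in minimal position with $\beta$ while keeping it off $b\cup\gamma$. A slight extension of $\gamma$ along $\mu$ is then a reference arc that meets $b$ in $K$ points.
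\end{proof}

\subsection{Many candidates}

\begin{proof}[Proof of Proposition~\ref{P:examples}(2)]
Put $m=2g-2$. Double each edge of a directed cycle of length $m$, and label the two copies $0$ and $1$. Make this a ribbon graph in which incoming and outgoing edges alternate at each vertex. Do so in such a way that turning left changes the label at one vertex and preserves it at the others. Turning right then changes the label at $m-1$ vertices. As $1$ and $m-1$ are odd, the left turns trace one boundary component and the right turns trace another. So the ribbon surface is the complement in $S$ of an annulus around a nonseparating curve $\alpha$. Let $v$ be the class of $\alpha$ and let $A$ consist of the arcs dual to the edges. Each of them joins the two boundary components.

The directed cycles of length $m$ give $2^m=4^{g-1}$ distinct vertices. Let $u$ be one of them. Take the $m$ arcs of $A$ that miss $u$ and one arc $e$ that meets $u$. Connect their ends by disjoint segments across the annulus, so that $e$ closes up into a curve $y$. The other arcs form a multicurve $x$. Then $i(y,u)=1$, and $x\cup\alpha$ fills $Y=S\setminus u$.

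Set $w=(T_xT_\alpha^{-1})^M(y)$ for large $M$. This curve is carried by Penner's track for $x\cup y$ and $\alpha$. So it always crosses $\alpha$ in the same direction and its arcs lie in $A$. We have $i(u,w)=1$, and we may take $d_Y(v,w)$ to be large. Hence every geodesic from $v$ to $w$ passes through $u$, and $d(v,w)=3$.
\end{proof}

\section{Existence of sparse paths}\label{S:existence}

We now prove Theorem~\ref{T:main}. Most of the work goes into finding a single sparse first step. The induction that yields a whole geodesic, and the count in large genus, come at the end.

\subsection{Setup: shortest and direct first steps}

Fix $v$ and $w$ with $d(v,w)=n\geq3$. A first step $u$ is \emph{shortest} if it minimizes $i(u,w)$ among first steps. It is \emph{direct} if it has at most one strand in each polygon. A direct first step has all weights at most one. It is therefore sparse, and any geodesic that starts with it is initially efficient.

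\begin{proposition}\label{P:first}
Every shortest first step satisfies \textup{(S1)}. If a shortest first step fails \textup{(S2)} or \textup{(S3)}, then $n\geq4$ and there is a direct first step.
\end{proposition}

The proof has three stages. The first bounds the distance to $w$ from curves made by surgery. The second proves (S1), and the third treats (S2) and (S3). We will use three elementary facts.
\begin{enumerate}
\item An essential curve $c$ that misses $\alpha_0$ and has $d(c,w)\leq n-1$ is a first step.
\item A cycle in $G$ determines an essential curve that misses $\alpha_0$, is in minimal position with $\alpha_n$, and has at most one strand in each polygon.
\item If $i(a,b)\leq2g-2$, then $d(a,b)\leq2$, since $a$ and $b$ cannot fill $S$.
\end{enumerate}

\p{Representatives} Fix a geodesic $v_0,\dots,v_n$ from $v$ to $w$ with $v_1$ shortest. Give $S$ a hyperbolic metric and let $\alpha_j$ be the closed geodesic representing $v_j$. The polygons are then convex. In each polygon $P$ choose a closed, strictly convex disk $D_P$ whose interior meets every strand in $P$ of every $\alpha_j$. We take $\partial D_P$ transverse to the $\alpha_j$ and disjoint from their crossings. A \emph{chord} of $D_P$ is a geodesic segment with its ends on $\partial D_P$.

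A geodesic in the hyperbolic plane meets a convex set in a connected set. Consequently:
\begin{enumerate}
\item[($*$)] an arc of $\alpha_j$ that joins two different strands in $P$, closed up by a path in $P$, is not null-homotopic.
\end{enumerate}

The arcs of $\alpha_n$ in one class of $A$, together with the rectangles between them, form a \emph{band}. We thicken the bands slightly and trim the major polygons to match, keeping them convex. Then $F$ is a ribbon surface over $G$. Each band has two \emph{sides} on $\alpha_0$ and two \emph{ends} on major polygons.

\subsection{Stage 1: Loops and their distance to $w$}

Let $0<j<n$ and $t\geq1$. A \emph{$t$-loop} of $\alpha_j$ is an essential simple closed curve that meets each of $t$ chosen disks $D_P$ in exactly one chord and otherwise lies in $\alpha_j$. By ($*$), any arc of $\alpha_j\setminus\operatorname{int}D_P$ closes up along a chord to give a $1$-loop.

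Given a collection of the disks and $0<j\leq n$, we define a \emph{first return curve} $y$ of $\alpha_j$ as follows. If $\alpha_j$ has at most one chord in each disk of the collection, put $y=\alpha_j$. Otherwise take a shortest subarc of $\alpha_j$ that joins two different chords in one of these disks, and close it up there to a $1$-loop. In both cases $y$ meets each disk of the collection in at most one chord, and it lies in $\alpha_j$ outside these disks.

\begin{lemma}\label{L:homology}
Let $1\leq j\leq n-2$ and let $b$ be a $t$-loop of $\alpha_j$, where $t=1$ or $t<g/2$. Let $y$ be a first return curve of $\alpha_{j+2}$ for the same $t$ disks. Then $d(b,\alpha_{j+1})\leq2$ or $d(b,y)\leq2$.
\end{lemma}

\begin{proof}
Write $a=\alpha_{j+1}$ and let $\D$ be the union of the $t$ disks. Note that $a$ meets $b\cup y$ only in the interior of $\D$. For $X\subset S$, let $h(X)$ be the dimension of the image of $H_1(X;\mathbb Z/2)$ in $H_1(S;\mathbb Z/2)$.

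Suppose that $d(a,b)\geq3$. Then no essential curve misses $a\cup b$, and so by duality $h(a\cup b\cup\D)=2g$. Deleting the $t$ arcs of $b\setminus\D$ gives
\[ h(a\cup\D)\geq2g-t. \]
Regard $a\cup\D$ as a graph whose vertices are the disks. The chords of $b$ and $y$ cut each disk into at most four pieces. So, up to homotopy, $X=(a\cup\D)\setminus(b\cup y)$ is obtained by splitting each vertex into at most four. This imposes at most $3t$ linear conditions on the space of $1$-cycles, and hence
\[ h(X)\geq h(a\cup\D)-3t\geq2g-4t. \]
If $h(X)>0$, then some essential curve misses $b\cup y$, and $d(b,y)\leq2$.

Only the case $g=2$, $t=1$ remains. If $h(a\cup\D)=4$, or if $y$ misses the disk $\D$, the same count gives $h(X)>0$. So assume that $h(a\cup\D)=3$ and that $y$ has a chord in $\D$. Choose three arcs of $a\setminus\D$ whose classes, with that of $b$, form a basis of $H_1(S;\mathbb Z/2)$. Cutting $S\setminus\operatorname{int}\D$ along them leaves a connected surface of Euler characteristic zero, that is, an annulus $Z$. Each of $b$ and $y$ meets $Z$ in one arc. The arc of $b$ is nonseparating, so it joins the two components of $\partial Z$.

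Suppose that the arc of $y$ has both ends on one component of $\partial Z$. We can isotope it, fixing its ends, to cross the arc of $b$ at most once. Then $i(b,y)\leq2=2g-2$ and we are done.

Otherwise, let $z$ be the core of $Z$. Then $y$ is isotopic to $T_z^k(y_0)$ for some $k$, where $y_0$ agrees with $y$ in $\D$, crosses $z$ once, and misses $b$ in $Z$. A thin neighborhood $Z_1$ of $b\cup z$ is a one-holed torus, and so is its complement $Z_2$. The curve $y_0$ meets $Z_1$ in one arc across $z$ and at most one arc across $b$. If there are two arcs, their endpoints alternate on $\partial Z_1$. As $y_0$ is connected, its two arcs in $Z_2$ pair the four points differently, so their endpoints do not alternate. Neither a single arc nor two arcs with nonalternating endpoints can cut a one-holed torus into disks. So $Z_2$ contains an essential curve that misses $y_0$. It also misses $b$ and $z$, and hence $d(b,y)\leq2$.
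\end{proof}

\begin{proposition}\label{P:loops}
Let $0<j<n$ and let $b$ be a $t$-loop of $\alpha_j$, where $t=1$ or $t<g/2$. Then $d(b,w)\leq n-j+1$.
\end{proposition}

\begin{proof}
We use downward induction on $j$. If $j=n-1$, then $b$ misses $\alpha_n$. For $j\leq n-2$ take $y$ as in Lemma~\ref{L:homology}. It is either $\alpha_{j+2}$ or a $1$-loop of $\alpha_{j+2}$, so $d(y,w)\leq n-j-1$ by induction. We also have $d(\alpha_{j+1},w)=n-j-1$. By the lemma, $b$ is within distance two of one of these two curves.
\end{proof}

\subsection{Stage 2: Surgery and the strands in one polygon}

Suppose that an arc $J$ meets a simple closed curve $a$ exactly in its endpoints. Each of the two arcs of $a$ between these points forms a simple closed curve with $J$. We call these curves the \emph{surgeries} of $a$ along $J$. If $a$ is essential, then at least one of them is essential.

When $J$ lies in a polygon and joins different strands of $\alpha_1$, both surgeries of $\alpha_1$ are essential by ($*$). Both miss $\alpha_0$. Both meet $\alpha_n$ fewer times than $\alpha_1$ does, since the discarded arc must leave the polygon. As $v_1$ is shortest, we conclude that
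\begin{enumerate}
\item[($**$)] both surgeries of $\alpha_1$ along such a $J$ have distance at least $n$ from $w$.
\end{enumerate}

\begin{lemma}\label{L:two}
Every arc in a polygon that joins two different strands of $\alpha_1$ meets $\alpha_2$. In particular, on an arc of $\alpha_n\setminus\alpha_0$ there is a point of $\alpha_2$ between any two points of $\alpha_1$, and if $n=3$ then all weights are at most one.
\end{lemma}

\begin{proof}
Pass to a subarc that joins different strands and has interior disjoint from $\alpha_1$. If it missed $\alpha_2$, then so would the surgeries along it, contrary to ($**$). For the second statement, push the arc of $\alpha_n$ into an adjacent polygon. For the third, recall that $\alpha_2$ misses $\alpha_3$.
\end{proof}

\begin{lemma}\label{L:three}
If $n\geq4$, then no arc of $\alpha_4$ in $F$ is isotopic to an arc of $A$ of weight at least three.
\end{lemma}

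\begin{proof}
Suppose that $\delta$ is such an arc. Both $\delta$ and the corresponding arc of $\alpha_n$ are in minimal position with $\alpha_1$. By uniqueness of minimal position, an isotopy of $F$ that preserves $\alpha_1$ carries one to the other. So ($**$) applies to surgeries between consecutive points of $\alpha_1\cap\delta$. Draw $\delta$ horizontally and let $p_1<p_2<p_3$ be three such consecutive points.

Among the essential simple closed curves that miss $\alpha_1\cup\alpha_3$ and are transverse to $\delta$, choose $a$ with the fewest points on $[p_1,p_3]$. Such curves exist, since $\alpha_2$ is one. Because $\delta$ misses $\alpha_3$, the curve $a$ has at most one point in each of $[p_1,p_2]$ and $[p_2,p_3]$; otherwise a surgery of $a$ would have fewer points. If $a$ missed one of these intervals, then the surgeries of $\alpha_1$ along it would miss $a$. They would be within distance $n-1$ of $w$, contrary to ($**$). So $a$ meets $[p_1,p_3]$ in two points $q_1,q_2$, with $p_1<q_1<p_2<q_2$.

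Let $a'$ be an essential surgery of $a$ along $[q_1,q_2]$. It misses $\alpha_3$. By symmetry we may assume that it leaves $\delta$ upward at $q_1$. Let $c$ be the surgery of $\alpha_1$ along $[p_1,p_2]$ that leaves $\delta$ downward at $p_2$. Then $c\cap a'=[q_1,p_2]$, and a small upward push of $a'$ makes the two curves disjoint. Thus $d(c,w)\leq2+d(\alpha_3,w)=n-1$, which again contradicts ($**$).
\end{proof}

\begin{lemma}\label{L:S1}
The first step $v_1$ satisfies \textup{(S1)}.
\end{lemma}

\begin{proof}
Suppose that $\alpha_1$ has $k\geq2g$ strands in $P$. Put $D=D_P$ and $X=\alpha_1\cup D$. Then
\[ \chi(S\setminus X)=(2-2g)-(1-k)\geq1, \]
so some component $\Phi$ of $S\setminus X$ is a disk. The essential curve $\alpha_0$ misses $X$, and so it lies in a different component.

The boundary path of $\Phi$ alternates between arcs of $\partial D$ and arcs of $\alpha_1\setminus D$. If each of its arcs in $\partial D$ joined the two ends of a single chord of $\alpha_1$, then the path would be homotopic to $\alpha_1$, which is impossible. So one of them joins different strands. By Lemma~\ref{L:two} it is crossed by $\alpha_2$. Since $\alpha_2$ misses $\alpha_1$, an entire arc $\zeta$ of $\alpha_2\setminus D$ lies in $\Phi$. Close it up to a $1$-loop $c$. Then $c$ misses $\alpha_0$, and $d(c,w)\leq n-1$ by Proposition~\ref{P:loops}. So $c$ is a first step.

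Taken together, the boundary paths of the components of $S\setminus X$ cross $\alpha_n$ exactly $2\,i(v_1,w)$ times. Each of these paths crosses $\alpha_n$, because every arc of $\alpha_1\setminus D$ does. As $\Phi$ is not the only component, its boundary path has fewer than $2\,i(v_1,w)$ crossings. The ends of $\zeta$ divide this path into two parts, and $\zeta$ is homotopic to each of them relative to its ends. Using the part with fewer crossings, we find that $i(c,w)<i(v_1,w)$. This contradicts the choice of $v_1$.
\end{proof}

\subsection{Stage 3: Heavy cycles}

\begin{lemma}\label{L:S3}
If $v_1$ fails \textup{(S3)}, then there is a direct first step.
\end{lemma}

\begin{proof}
Take a cycle of $t<g/2$ edges, all of weight at least two. In each of its bands, two segments of $\alpha_1$ run from end to end. By Lemma~\ref{L:two} there is a segment of $\alpha_2$ between them. This segment cannot cross $\alpha_1$ or form a bigon with $\alpha_n$, so it too runs from end to end. Extend it to the disks $D_P$ in the major polygons at the two ends. Joining these $t$ arcs by chords gives a $t$-loop $c$ of $\alpha_2$ that represents the cycle. By Proposition~\ref{P:loops} we have $d(c,w)\leq n-1$, so $c$ is a direct first step.
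\end{proof}

\begin{lemma}\label{L:S2}
If $v_1$ fails \textup{(S2)}, then there is a direct first step.
\end{lemma}

\begin{proof}
We have $n\geq4$ by Lemma~\ref{L:two}. Let $y$ be a first return curve of $\alpha_4$ for the disks in all of the major polygons. It meets each major polygon in at most one arc. Also $d(y,w)\leq n-3$, by Proposition~\ref{P:loops} or because $y=\alpha_4$. It is enough to find a cycle in $G$ whose curve $c$ has $i(c,y)\leq2g-2$. Indeed, we then have $d(c,w)\leq2+(n-3)$, and $c$ is a direct first step.

The curve $y$ crosses $\alpha_0$, since $d(v,y)\geq3$. So it becomes a family of disjoint arcs in $F$. All are arcs of $\alpha_4$, and hence essential, except possibly for one \emph{exceptional} arc that contains the closing chord. Define the \emph{charge} of an arc to be the sum of $\deg P-2$ over the major polygons that it meets. Call an arc \emph{long} if it is exceptional or has charge at least two, and \emph{short} otherwise. By \eqref{E:euler} the total charge is at most $4g-4$, and an exceptional arc has charge at least one. So there are at most $2g-2$ long arcs.

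An arc $\delta$ that meets a major polygon determines an embedded path $\Pi_\delta$ in $G$, possibly a single vertex. This path consists of the major polygons that $\delta$ visits and the bands that it traverses. Different arcs give disjoint paths. Let $R_\delta$ be the disk formed by the polygons and bands of $\Pi_\delta$. The first or last segment of $\delta$ may lie in a further band, where it joins an end to a side. We slide such segments into the adjacent polygon, which no other arc visits. After this isotopy $\delta$ is a proper arc of $R_\delta$, and no other arc meets $R_\delta$.

A short arc now lies either in a band or in a hexagon. In the first case it joins the two sides of the band. In the second case it joins two different $\alpha_0$-sides of the hexagon. It is then parallel to the end of a band, and we push it into that band. Call an edge of $G$ \emph{blocked} if its band now contains a short arc. By Lemma~\ref{L:three}, blocked edges have weight at most two. Since (S2) fails, the subgraph $G_0$ of $G$ obtained by deleting the blocked edges contains a cycle.

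The paths $\Pi_\delta$ of the long arcs lie in $G_0$, because the arcs of $y$ are disjoint. Collapse each of these paths to a point. This is a homotopy equivalence of $G_0$, so the quotient contains a cycle. Pull it back to a cycle in $G_0$ that meets each $\Pi_\delta$ in a connected or empty set. We can draw the corresponding curve $c$ so that it avoids the blocked bands and meets each $R_\delta$ in at most one arc. It then misses the short arcs and can be made to cross each long arc at most once. Thus $i(c,y)\leq2g-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:first}]
The first statement is Lemma~\ref{L:S1}. If $n=3$, then (S2) and (S3) hold by Lemma~\ref{L:two}. The rest is Lemmas~\ref{L:S3} and~\ref{L:S2}.
\end{proof}

\subsection{From sparse first steps to sparse geodesics}

To obtain efficiency as well, we use the following result of Birman, Margalit, and Menasco. It is what the proof of \cite[Proposition 3.2]{BMM} establishes; the termwise inequality appears in the proof of \cite[Lemma 3.4]{BMM}.

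\begin{lemma}[Birman--Margalit--Menasco]\label{L:BMM}
If a geodesic $v_0,\dots,v_n$ from $v$ to $w$ is not initially efficient, then there is a geodesic $v_0',\dots,v_n'$ from $v$ to $w$ with
\[ i(v,v_j')+i(v_j',w)\leq i(v,v_j)+i(v_j,w) \]
for every $j$, and with strict inequality for some $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Among the geodesics from $v$ to $w$ with a shortest first step, choose one that minimizes $\sum_j\big(i(v,v_j)+i(v_j,w)\big)$. The replacement in Lemma~\ref{L:BMM} would keep the first step shortest and lower this sum. So the chosen geodesic is initially efficient. The inequalities are symmetric in $v$ and $w$, so its reverse is initially efficient too.

We now induct on $n$. If $n=3$, the chosen geodesic is efficient, and it is sparse by Proposition~\ref{P:first}. Suppose that $n\geq4$. Let $u$ be a direct first step if there is one, and otherwise let $u$ be the first step of the chosen geodesic. In both cases $u$ is sparse, using Proposition~\ref{P:first} in the second. Every geodesic from $v$ to $w$ through $u$ is initially efficient, since this property depends only on $v$, $u$, and $w$. By induction there is an efficient and sparse geodesic from $u$ to $w$. Adding $v$ at its start gives the desired geodesic.

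The bound for reference arcs follows from initial efficiency and (S1). The list of fewer than $5^{6g-6}$ vertices was constructed in the introduction. The final assertion is Proposition~\ref{P:large} below.
\end{proof}

\subsection{A shorter list in large genus}

So far our count has not used (S3). We combine it with two facts about graphs. The first is due to Bollob\'as and Szemer\'edi \cite{BS}: there is an absolute constant $C_0$ such that a graph with $E$ edges and first Betti number $\rho\geq2$ has a cycle of length at most $C_0E(\log\rho)/\rho$.

The second is McKay's bound \cite{McKay}: a connected trivalent graph with $V$ vertices has at most $(4/\sqrt3+o(1))^V$ spanning trees. Our graphs may have loops and multiple edges, so we recall why the bound holds for them. Let $B$ be the adjacency matrix, with loops counted twice. Let $t_k$ be the number of closed walks of length $k$ at a vertex of the trivalent tree. This tree is the universal cover of the graph, so $\operatorname{tr}B^k\geq Vt_k$. For $\epsilon>0$ the matrix-tree theorem bounds the number of spanning trees by
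\[ \frac1\epsilon\det\big((3+\epsilon)I-B\big)\leq\frac1\epsilon\exp\Big(V\Big[\log(3+\epsilon)-\sum_{k\geq1}\frac{t_k}{k(3+\epsilon)^k}\Big]\Big). \]
As $\epsilon\to0$, the bracket tends to McKay's constant $\log(4/\sqrt3)$.

\begin{proposition}\label{P:large}
The sparse first steps from $v$ to $w$ lie in an explicit list, computed from $A$, of at most $(80/3+o(1))^{2g}$ vertices, where the error term depends only on $g$. For large $g$ this is less than $3^{6g-6}$.
\end{proposition}

\begin{proof}
Let $H\subset G$ be the subgraph of edges of weight at least two. It has at most $6g-6$ edges, and by (S3) it has no cycle shorter than $g/2$. By the first fact, its first Betti number is at most an absolute constant $R$.

Work in the component of $G$ that carries $\alpha_1$, and let $r\leq2g-1$ be its rank. Extend the forest in (S2) to a spanning forest of $H$, and then to a spanning tree of the component. Of the $r$ remaining edges, at most $R$ have weight two and the others have weight zero or one. For a fixed tree, the count in the introduction now gives at most
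\[ \sum_{s\leq R}\binom rs9^s\,5^{r-s}\leq(5+o(1))^{2g} \]
curves. Expanding vertices to make the component trivalent does not decrease the number of spanning trees, and it produces $2r-2<4g$ vertices. So there are at most $(16/3+o(1))^{2g}$ choices of tree. As $G$ has at most two components, the stated bound follows. Finally $80/3<27$, and $3^{6g-6}=27^{2g-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} T. Aougab and S. J. Taylor, \emph{Small intersection numbers in the curve graph}, arXiv:1310.4711.

\bibitem{BW} M. C. Bell and R. C. H. Webb, \emph{Polynomial-time algorithms for the curve graph}, arXiv:1609.09392.

\bibitem{BMM} J. Birman, D. Margalit, and W. Menasco, \emph{Efficient geodesics and an effective algorithm for distance in the complex of curves}, Math. Ann. 366 (2016), 1253--1279; arXiv:1408.4133.

\bibitem{BS} B. Bollob\'as and E. Szemer\'edi, \emph{Girth of sparse graphs}, J. Graph Theory 39 (2002), 194--200.

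\bibitem{Chang} H. Chang, \emph{Efficient geodesics in the curve complex and their dot graphs}, arXiv:2207.06386.

\bibitem{CJM} H. Chang, X. Jin, and W. W. Menasco, \emph{Origami edge-paths in the curve graph}, arXiv:2008.09179.

\bibitem{Jin} X. Jin, \emph{Bounded geodesic image theorem via bicorn curves}, arXiv:2011.04878.

\bibitem{JM} X. Jin and W. W. Menasco, \emph{Super efficiency of efficient geodesics in the complex of curves}, arXiv:2008.09665.

\bibitem{L} J. P. Leasure, \emph{Geodesics in the complex of curves of a surface}, Ph.D. thesis, University of Texas at Austin, 2002.

\bibitem{MM1} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. 138 (1999), 103--149.

\bibitem{MM2} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem{McKay} B. D. McKay, \emph{Spanning trees in regular graphs}, European J. Combin. 4 (1983), 149--160.

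\bibitem{Penner} R. C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. 310 (1988), 179--197.

\bibitem{PS} P. Przytycki and A. Sisto, \emph{A note on acylindrical hyperbolicity of mapping class groups}, in Hyperbolic geometry and geometric group theory, Adv. Stud. Pure Math. 73, 2017.

\bibitem{S} K. J. Shackleton, \emph{Tightness and computing distances in the curve complex}, arXiv:math/0412078.

\bibitem{Wa} Y. Watanabe, \emph{Intersection numbers in the curve complex via subsurface projections}, arXiv:1407.3321.

\bibitem{Webb} R. C. H. Webb, \emph{Combinatorics of tight geodesics and stable lengths}, arXiv:1305.3566.

\end{thebibliography}

\end{document}
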